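# Binding of Holes and Electrons to a Magnetic Impurity in a Strongly Correlated Host

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a magnetic impurity hybridized with a Hubbard model in $d\ge2$ dimensions that contains one hole or one extra electron. Schork and Fulde derived an effective Hamiltonian for this system. From its one-particle terms they concluded that holes are attracted and doubly occupied sites are repelled. We prove that in the strong-coupling limit the impurity binds *both* carriers, with bounds that are uniform in the size of the lattice. At weak hybridization $V$ the binding energy of an electron is of order $V^2/U$. Its leading coefficient is at least $\frac12-m>0$, where $m$ is the staggered magnetization of the undoped host. A hole is bound for every $V\neq0$ in every dimension $d\ge2$. We find the limit of its binding energy for $U\to\infty$ to all orders in $V$ and the hopping $t$. Below a threshold $V_c$, which is positive for $d\ge3$, this limit vanishes, and the binding energy is then of exact order $t\,(t/U)^{d/(d+2)}$.

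## I. Introduction

In Nd$_{2-x}$Ce$_x$CuO$_4$, rare-earth moments are coupled to planes that are close to an antiferromagnetic insulator. A carrier doped into such a host changes the magnetic background, and with it the energy of a nearby moment. Whether moment and carrier attract each other is therefore a many-body question.

Schork and Fulde [1] modeled this situation by an Anderson orbital attached to one site of a Hubbard lattice. They generalized the Schrieffer-Wolff transformation [2] and obtained effective Hamiltonians to order $V^2t^2$. These contain a Kondo exchange and a potential that attracts holes and repels doubly occupied sites. The effective Hamiltonians were not solved there.

Later work treated the undoped antiferromagnet with an attached spin by spin-wave theory, perturbation theory and exact diagonalization [3,4]. The doped one-dimensional model was studied by the density-matrix renormalization group [5]. In two dimensions, hole binding was examined numerically for a substitutional spin [6], and by numerical and approximate methods for an attractive potential [7,8]. For the model of Ref. [1] in $d\ge2$, we know of no controlled result on the binding energy of either carrier.

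Here we determine the sign and the order of both binding energies at large $U$. For electrons the sign is opposite to that of the bare potential. The reason is that a carrier surrounds itself with a ferromagnetic region. This picture goes back to Nagaoka [9] and Nagaev [10]. White and Affleck [11] tested it numerically and noticed that the region hardly moves. Inside the region the host spins are fully polarized, whereas quantum fluctuations reduce them in the antiferromagnet. The impurity spin therefore gains more exchange energy inside. We do not assume this picture, but prove the parts of it that are needed.

Section II defines the model and states the theorem. Section III treats one carrier in the pure host. The impurity is added in Sec. IV, where we consider in turn a hole, half filling and an electron. Section V is a summary. Two technical steps are placed in the appendices.

## II. The Hamiltonian and the binding energies

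Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even and $d\ge2$, and let $Z=2d$. The Hamiltonian of Ref. [1] is

$$H=T+UD+\epsilon_fn_f,\qquad T=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+V\sum_\sigma(c^\dagger_{0\sigma}\hat f_\sigma+{\rm h.c.}). \tag{2.1}$$

Here $D=\sum_xn_{x\uparrow}n_{x\downarrow}$, and the $f$ orbital holds at most one electron. We take $t>0$, $\epsilon_f<0$ and, without loss of generality, $V\ge0$.

The number of electrons is $L^d+1+q$ with $q=0,\pm1$. Let $P$ project onto the states with the smallest possible value of $D$, which is $D_q=\max(q,0)$. Dropping the constant $\epsilon_f+UD_q$, the strong-coupling Hamiltonian is

$$\mathcal H_q=P\big[T+|\epsilon_f|(1-n_f)\big]P-\frac1U\,PT(1-P)TP. \tag{2.2}$$

No expansion in $V/\epsilon_f$ or $t/\epsilon_f$ is made. We denote its lowest eigenvalue by $E_q(V)$. As in Ref. [6], the binding energies compare a carrier and an impurity on the same lattice with the two on separate lattices:

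$$B_{\rm h,e}=\big[E_q(0)-E_0(0)\big]-\big[E_q(V)-E_0(V)\big]. \tag{2.3}$$

We take $q=-1$ for $B_{\rm h}$ and $q=+1$ for $B_{\rm e}$. A positive value means binding.

To write out Eq. (2.2), set $J=4t^2/U$ and $K=2V^2/U$. The undoped host is described by

$$H_J=J\sum_{\langle xy\rangle}\big({\bf s}_x\cdot{\bf s}_y-\tfrac14\big), \tag{2.4}$$

with ground-state energy $E_J$.

A state of the host with one carrier at position $X$ is a family $\psi(x)\in(\mathbb C^2)^{\otimes\Lambda}$, $x\in\Lambda$. The spin on the carrier's own site is a dummy. It travels with the carrier and couples to nothing, so it merely doubles every level. In Nagaoka's basis [9], with an extra sign on one sublattice, the host Hamiltonian is

$$(H_{tJ}\psi)(x)=-t\sum_{y\sim x}\pi_{xy}\psi(y)+H_J\psi(x)+\sum_yW_{xy}\psi(y). \tag{2.5}$$

Here $\pi_{xy}$ exchanges two spins. The operator $W$ removes the exchange bonds at the carrier and contains the three-site terms. We use only the following properties of $W$:

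- It is invariant under translations and spin rotations.
- It moves the carrier by at most two steps and acts only on spins within distance two of the carrier.
- Its blocks $W_{xy}$ have norm $O(J)$.

A particle-hole transformation that leaves the spins unchanged shows that Eq. (2.5) describes a hole and a doubly occupied site alike. We call its ground-state energy $E_{tJ}$.

The three sectors are

$$\mathcal H_0=H_J+K\big({\bf S}_f\cdot{\bf s}_0-\tfrac14\big),\qquad \mathcal H_{+1}=H_{tJ}+K(1-\delta_{X,0})\big({\bf S}_f\cdot{\bf s}_0-\tfrac14\big), \tag{2.6}$$

$$\mathcal H_{-1}=H_{tJ}\oplus\big(|\epsilon_f|+H_J\big)-V\pi_{0f}\big(|0\rangle\langle f|+|f\rangle\langle0|\big)+W'. \tag{2.7}$$

In Eq. (2.7) the hole may also sit on $f$, which gives the second summand. The operator $W'$ vanishes at $V=0$, moves the hole by at most two steps, and has blocks of norm $O(1/U)$.

The term $+\frac K4\delta_{X,0}$ in $\mathcal H_{+1}$ is the repulsion found in Ref. [1]. The half-filled and electron-doped Hamiltonians of that paper differ from Eq. (2.6) only by impurity terms of norm $O(U^{-2})$ and by the omission of three-site terms. Our lower bound on $B_{\rm e}$ therefore holds for them as well.

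Two further quantities enter the result. The first belongs to a one-particle problem. Let

$$\epsilon=Zt+|\epsilon_f|,\qquad G(b)=\int\frac{d^dk}{(2\pi)^d}\,\frac1{b+2t\sum_i(1-\cos k_i)},\qquad V_c^2=\frac{\epsilon}{G(0)}. \tag{2.8}$$

Thus $V_c=0$ for $d=2$, and $V_c^2\simeq3.96\,t\epsilon$ for $d=3$. For $V>V_c$ let $b_0$ be the positive solution of $\epsilon+b_0=V^2G(b_0)$. For $V\le V_c$ let $b_0=0$.

The second is the spontaneous staggered magnetization $m$. Let $E^{(k)}(h)$ be the ground-state energy of $\sum_{\langle xy\rangle}({\bf s}_x\cdot{\bf s}_y-\frac14)-h\sum_x(-1)^xs^z_x$ on a cube of side $k$ with free boundaries. Then

$$e(h)=\lim_{k\to\infty}k^{-d}E^{(k)}(h),\qquad m=\lim_{h\downarrow0}\frac{e(0)-e(h)}h. \tag{2.9}$$

**Theorem.** *Fix $d\ge2$, $t$, $\epsilon_f$ and $V>0$, and put $R=(U/t)^{1/(d+2)}$. The following statements hold for all sufficiently large $U$ and all even $L\ge2R$. The constants $c,C>0$ do not depend on $U$ or $L$.*

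*(a) A hole is bound, with*

$$B_{\rm h}\ge c\,tR^{-d},\qquad |B_{\rm h}-b_0|\le C\,tR^{-2}. \tag{2.10}$$

*If $V<V_c$, then also $B_{\rm h}\le C\,tR^{-d}$.*

*(b) One has $m<\frac12$. For every $\delta>0$ there is a number $v_0(d,\delta)>0$ such that, if $V\le v_0t$ and $U\ge U_0(d,\delta,t,V)$,*

$$\Big(\frac12-m-\delta\Big)\frac{V^2}U\le B_{\rm e}\le\frac32\,\frac{V^2}U. \tag{2.11}$$

*(c) Suppose that $L^d\le cU/t$. If the energies in Eq. (2.3) are computed from the original Hamiltonian (2.1), then $B_{\rm h}$ and $B_{\rm e}$ change by at most $CL^dt^3/U^2$.*

Parts (a) and (b) allow $L\to\infty$ at fixed $U$. By (c), their conclusions carry over to the Hubbard host when $L^dt/U\to0$, a range that includes lattices with $L/R\to\infty$. For the square lattice the published value $m\simeq0.307$ [12] gives $\frac12-m\simeq0.19$.

From now on $t=1$, so that $J=4R^{-d-2}$. We write $|x|$ for the distance from the origin in the maximum norm. Mixed states are regarded as vectors with an auxiliary tensor factor on which all operators act trivially. Part (c) is proved in Appendix B.

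## III. Limit of vanishing hybridization

We show that a carrier can be held in place, together with an almost saturated region of size $R$, at a cost much smaller than $J$. Constants in this section depend only on $d$ and, where indicated, on a parameter $\eta$.

Define

$$\mathcal T(\psi)=\sum_{\langle xy\rangle}\|\psi(x)-\pi_{xy}\psi(y)\|^2. \tag{3.1}$$

For a normalized state,

$$\langle H_{tJ}\rangle=-Z+\mathcal T(\psi)+\langle H_J\rangle+O(J). \tag{3.2}$$

The function $u(x)=\|\psi(x)\|$ obeys $\sum_{\langle xy\rangle}|u(x)-u(y)|^2\le\mathcal T(\psi)$.

**Lemma 1.** *One has $-CJ\le E_{tJ}-E_J+Z\le CR^{-2}$. Every normalized state with $\langle H_{tJ}\rangle\le E_{tJ}+R^{-2}$ satisfies*

$$\mathcal T(\psi)+\langle H_J-E_J\rangle\le CR^{-2}. \tag{3.3}$$

*Proof.* The lower bound follows from Eq. (3.2). For the upper bound, take a ground state of $H_J$, trace out a cube of side $\lceil R\rceil$, and refill the cube with up spins. This costs at most $CJR^d\le CR^{-2}$. Put the carrier in the lowest Dirichlet mode of the cube, for which $\mathcal T\le CR^{-2}$. Equation (3.3) now follows from Eq. (3.2). ∎

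The next lemma is a local, quantitative form of Nagaoka's theorem. It is proved in Appendix A.

**Lemma 2.** *For distinct nonzero $r,r'\in\Lambda$ with $|r|,|r'|\le a$,*

$$\sum_x\|(1-\pi_{x+r,x+r'})\psi(x)\|^2\le Ca^2\,\mathcal T(\psi). \tag{3.4}$$

For a cube $Q$, let $n_Q$ count the down spins in $Q$, including the dummy.

**Lemma 3.** *Fix $0<\eta\le1/(24Z)$. For large $U$ there are a cube $Q$ of side $a\in[c_\eta R,R]$, centered at the origin, and a normalized state $\phi$ such that*

1. $\xi:=\langle H_{tJ}\rangle_\phi-E_{tJ}\le C_\eta\,JR^{1-d}\ln^2R$;
2. $\langle n_Q\rangle_\phi\le3\eta|Q|$;
3. *$|X|\le C_\eta R$ with probability at least $\frac12$.*

*Proof. Polarization in the ground state.* Let $\rho$ be the normalized projector onto the ground states of $H_{tJ}$. It is invariant under translations and spin rotations.

Condition on $X=0$, an event of probability $L^{-d}$. Since $(1-\pi_{yz})^2=4(\frac14-{\bf s}_y\cdot{\bf s}_z)$, Lemmas 1 and 2 and translation invariance give

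$$\big\langle\tfrac14-{\bf s}_y\cdot{\bf s}_z\big\rangle\le Ca^2/R^2$$

for distinct $y,z\in Q\setminus\{0\}$. The total spin $S$ of these $n=|Q|-1$ sites satisfies

$$\Big(\frac n2-S\Big)\Big(\frac n2+S+1\Big)=\sum_{y\ne z}\Big(\frac14-{\bf s}_y\cdot{\bf s}_z\Big).$$

Hence $\langle n/2-S\rangle\le Cna^2/R^2$. Let $a$ be the largest odd integer below $c\sqrt\eta\,R$, with $c$ so small that this bound is at most $\eta n/8$. Then $n/2-S\le\eta n/4$ with probability at least $\frac12$.

Given $S$, the value of $S^z$ is uniformly distributed. So $S-S^z\le\eta n/4$ with conditional probability at least $\eta/8$. If both events occur, then $n_Q\le\eta n/2+1\le\eta|Q|$. Therefore

$${\rm Prob}_\rho\big(X=0,\ n_Q\le\eta|Q|\big)\ge\frac{\eta}{16L^d}. \tag{3.5}$$

*The trial state.* Let $\phi$ be the normalized state proportional to $e^{-F}\rho\,e^{-F}$, where

$$F=|X|/\ell+\theta n_Q,\qquad\ell=R^{d+1}.$$

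By Eq. (3.5), ${\rm Tr}\,e^{-2F}\rho\ge\eta\,e^{-2\theta\eta|Q|}/(16L^d)$. The configurations with $n_Q\ge2\eta|Q|$ contribute at most $C\ell^dL^{-d}e^{-4\theta\eta|Q|}$ to this trace. Their probability in $\phi$ is thus at most $\eta$ if we choose

$$\theta=\frac{\ln(16C\ell^d/\eta^2)}{2\eta|Q|}\le C_\eta R^{-d}\ln R.$$

This proves property 2.

*Its energy.* The operator $F$ is diagonal in the basis of carrier positions and $s^z$ configurations, labeled by $\alpha,\beta$. Use $e^{-F}H_{tJ}e^F\phi=E_{tJ}\phi$ and take the real part of the scalar product with $\phi$. This gives the exact identity

$$\xi=-\sum_{\alpha\beta}\bar\phi_\alpha(H_{tJ})_{\alpha\beta}\phi_\beta\big[\cosh(F_\alpha-F_\beta)-1\big].$$

For large $U$, nonzero matrix elements have $|F_\alpha-F_\beta|\le1$. Therefore

$$\xi\le\sum_\alpha|\phi_\alpha|^2\sum_\beta|(H_{tJ})_{\alpha\beta}|\,(F_\alpha-F_\beta)^2.$$

Hopping and exchange alter $n_Q$ only on bonds that cross the boundary of $Q$. The terms of $W$ contribute at most $CJ(\theta^2+\ell^{-2})$. Let $p_\partial$ be the probability that the carrier sits at an end of a crossing bond. Then

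$$\xi\le C\big[\ell^{-2}+\theta^2(Ja^{d-1}+p_\partial)\big]. \tag{3.6}$$

The trivial bound $p_\partial\le1$ already gives $\xi\le R^{-2}$, so Eq. (3.3) applies to $\phi$. With $u(x)=\|\phi(x)\|$, the probabilities $w_j=\sum_{x:\,x_1=j}u(x)^2$ obey

$$\sum_j|w_{j+1}-w_j|\le2\,\mathcal T(\phi)^{1/2}\le C/R$$

by the Schwarz inequality. Hence $w_j\le1/L+C/R$ for every $j$, and likewise in the other directions. The ends of the crossing bonds lie in $4d$ lattice hyperplanes, so $p_\partial\le C/R$. Equation (3.6) now gives $\xi\le C_\eta R^{-2d-1}\ln^2R$, which is property 1.

*Position of the carrier.* Let $M\ge2$. Choose functions of $X$ with $\chi_1^2+\chi_2^2=1$ and gradients at most $C/(MR)$, such that $\chi_2=0$ for $|X|\le MR$ and $\chi_2=1$ for $|X|\ge2MR$. The IMS localization formula [13] and $H_{tJ}\ge E_{tJ}$ give

$$\langle\chi_2\phi,(H_{tJ}-E_{tJ})\chi_2\phi\rangle\le\xi+C/(MR)^2. \tag{3.7}$$

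In $\chi_2\phi$, replace the spins of $Q$ by a Néel configuration. The carrier is far from $Q$, so the expectation values of the hopping and of $W$ do not change.

Before the replacement, the sum of the bonds inside $Q$ is bounded below by $-ZJn_Q$, because a singlet on a bond requires a down spin. Afterwards each of these $da^{d-1}(a-1)$ bonds has energy $-J/2$. Each of the $2da^{d-1}$ crossing bonds changes by at most $J$.

The new state cannot have an energy below $E_{tJ}$. For large $a$, the left side of Eq. (3.7) is consequently at least $J|Q|\big(\frac12\|\chi_2\phi\|^2-3Z\eta\big)$. Since $J|Q|\ge c_\eta R^{-2}$,

$$\|\chi_2\phi\|^2\le6Z\eta+C_\eta/M^2+o(1).$$

This is at most $\frac12$ for a sufficiently large $M=M(\eta)$, which proves property 3. ∎

## IV. Finite hybridization

### A. Hole doping

Lemma 1 shows that at $V=0$ the hole lies in the host, so $E_{-1}(0)=E_{tJ}$. Also $E_0(V)=E_J+O(1/U)$. Thus

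$$B_{\rm h}=E_{tJ}-E_{-1}(V)+O(R^{-d-2}). \tag{4.1}$$

*The limit $U\to\infty$.* Consider the one-particle form

$$\mathcal E(u)=\sum_{\langle xy\rangle}|u(x)-u(y)|^2+\epsilon\,u(f)^2-2Vu(0)u(f).$$

On $\mathbb Z^d\cup\{f\}$, its infimum over normalized $u$ is $-b_0$. This is seen by eliminating $u(f)$ from the eigenvalue equation. On the torus, IMS localization around the origin gives the lower bound $-b_0-C/L^2$.

For any normalized state, with $u(x)=\|\psi(x)\|$, Eq. (2.7) implies

$$\langle\mathcal H_{-1}\rangle\ge E_J-Z+\mathcal E(u)-C/U.$$

For the opposite bound, use the trial state of Lemma 1, centered at the origin and with the $f$ spin up. If $V>V_c$, replace the Dirichlet mode by the one-particle bound state, cut off at the boundary of the cube. That bound state decays exponentially. In either case we obtain

$$|E_{-1}(V)-E_J+Z+b_0|\le CR^{-2}.$$

Together with Lemma 1 and Eq. (4.1), this proves the second inequality in Eq. (2.10).

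*Binding for every $V>0$.* Take the state $\phi$ of Lemma 3 with $\eta=1/(24Z)$ and any $f$ spin. By translation invariance we may attach the impurity to any site $y$. Extend $\phi$ to a state $\phi_y$ by adding the component

$$\phi_y(f)=(V/\epsilon)\,\pi_{yf}\phi(y).$$

Put $u(y)=\|\phi(y)\|$ and $e_y=\langle\phi(y),(H_J-E_J)\phi(y)\rangle\ge0$. We have $\pi_{yf}H_J\pi_{yf}=H_J+O(J)$ and $E_{tJ}\ge E_J-Z-CJ$. Equation (2.7) therefore gives

$$\langle\phi_y,(\mathcal H_{-1}-E_{tJ})\phi_y\rangle\le\xi-\frac{V^2}\epsilon u(y)^2+\frac{V^2}{\epsilon^2}e_y+\frac CU. \tag{4.2}$$

Average this over the at most $CR^d$ sites with $|y|\le C_\eta R$. On that set $\sum u(y)^2\ge\frac12$, while $\sum e_y\le CR^{-2}$ by Eq. (3.3). Both $\xi$ and $1/U$ are $o(R^{-d})$.

For some $y$, the right side of Eq. (4.2) is thus at most $-cR^{-d}$. Since $\|\phi_y\|^2\le1+V^2/\epsilon^2$, we obtain $B_{\rm h}\ge cR^{-d}$.

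*The upper bound for $V<V_c$.* Here $d\ge3$. Let $\psi$ be a normalized ground state of $\mathcal H_{-1}$, and again put $u(x)=\|\psi(x)\|$. Using $\psi$ as a trial state at $V=0$ gives

$$B_{\rm h}\le2Vu(0)u(f)+C/U. \tag{4.3}$$

It remains to bound $u$ pointwise. Take the scalar product of the eigenvalue equation at $x$ with $\psi(x)$. Use $H_J\ge E_J$ and $E_{-1}(V)\le E_J-Z+CR^{-2}$. With $u_*$ the maximum of $u$ on $\Lambda\cup\{f\}$ and $\nabla^2$ the lattice Laplacian, we find

$$-\nabla^2u(x)\le V\delta_{x0}\,u(f)+CR^{-2}u_*,\qquad\epsilon\,u(f)\le Vu(0)+CR^{-2}u_*.$$

Let $\bar u=\max_\Lambda u$. For large $U$ the second inequality implies $u_*\le C\bar u$. The first then becomes

$$-\nabla^2u(x)\le\big[(V^2/\epsilon)\,\delta_{x0}+CR^{-2}\big]\bar u.$$

Let $p_s$ be the kernel of $e^{s\nabla^2}$ on the torus. It satisfies $0\le p_s(x)\le p_s(0)$ and $\|p_s\|_2^2=p_{2s}(0)$. The identity $u=p_\tau*u+\int_0^\tau p_s*(-\nabla^2u)\,ds$ yields

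$$\bar u\le p_{2\tau}(0)^{1/2}+\Big[\frac{V^2}\epsilon\int_0^\tau p_s(0)\,ds+C\tau R^{-2}\Big]\bar u. \tag{4.4}$$

Comparing the momentum sum with an integral gives $p_s(0)\le(\tilde p_s+1/L)^d$. Here $\tilde p_s\le C(1+s)^{-1/2}$ is the return probability on $\mathbb Z$, and $\int_0^\infty\tilde p_s^{\,d}\,ds=G(0)$.

Take $\tau=\gamma R^2$. The integral in Eq. (4.4) is then at most $G(0)+C(\ln R)/R$, and the bracket is at most $V^2/V_c^2+C\gamma+o(1)$. For a small fixed $\gamma$ this stays below one. Hence $u_*\le CR^{-d/2}$, and Eq. (4.3) completes the proof of part (a).

Equation (4.3) holds for every $V$. Combined with $B_{\rm h}\ge cR^{-d}$, it shows that in every ground state the hole occupies $\{0,f\}$ with probability at least $cR^{-d}$, however large the lattice is.

### B. Half-filled case

For electrons, the energy that the impurity gains in the undoped host must be known to a fraction of $K$. Ordinary perturbation theory does not give this uniformly in $L$, since the level spacing of the host tends to zero.

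**Lemma 4.** *One has $m<\frac12$. For every $\delta'>0$ there are $\kappa_0>0$ and $L_0$ such that, for $K/J\le\kappa_0$ and even $L\ge L_0$,*

$$E_0(V)\ge E_J-K\Big(\frac14+\frac m2+\delta'\Big). \tag{4.5}$$

We use two published results.

The first is Gaussian domination [14,15], with the field placed on a single bond. On an even torus, for every bond $\langle xy\rangle$, every spin component $\mu$ and every real $h$,

$$H_J-E_J\ge h\,(s^\mu_x+s^\mu_y)-h^2/(2J). \tag{4.6}$$

One reflection, in the plane bisecting the bond, suffices here, because both reflected Hamiltonians equal $H_J$.

The second is the quantum de Finetti theorem with an additional system (Ref. [16], Sec. II D). Suppose a state on $\mathbb C^2\otimes(\mathbb C^{\mathcal D})^{\otimes n}$ is invariant under permutations of the last $n$ factors. Then its restriction to $\mathbb C^2\otimes\mathbb C^{\mathcal D}$ lies within trace distance $2\mathcal D^2/n$ of a separable state.

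*Proof of Lemma 4.* We measure energies in units of $J$. Let $\omega$ be a ground state of $\mathcal H_0$. An unpolarized $f$ spin attached to a ground state of $H_J$ gives $E_0(V)\le E_J-K/4$. Hence $0\le\omega(H_J-E_J)\le\frac34K$. It suffices to show that $\omega({\bf S}_f\cdot{\bf s}_0)\ge-m/2-\delta'$.

Apply Eq. (4.6) on each eigenspace of $S_f^\mu$, with $h$ replaced by $2hS_f^\mu$. Optimizing over $h$ gives $|\omega({\bf S}_f\cdot({\bf s}_x+{\bf s}_y))|\le C\sqrt K$ for every bond. Summing along a path,

$$\big|\omega({\bf S}_f\cdot{\bf s}_0)-(-1)^x\omega({\bf S}_f\cdot{\bf s}_x)\big|\le C|x|\sqrt K. \tag{4.7}$$

Choose $n$ disjoint cubes of even side $k$ within distance $Cnk$ of the origin, related to each other by even translations. For one such cube let $H_k$ be its Heisenberg Hamiltonian with free boundaries, and let ${\bf N}_k=\sum(-1)^x{\bf s}_x$.

Replacing a cube by the ground state of $H_k$ cannot bring the host energy below $E_J$. Each cube therefore satisfies

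$$\omega(H_k)\le E^{(k)}(0)+Ck^{d-1}+K.$$

Let $\bar\omega$ be the state of the $f$ spin and one cube, averaged over the $n$ cubes. By the de Finetti theorem, applied after symmetrizing over the cubes, $\bar\omega$ lies within $C_k/n$ of a separable state.

In a product state with $\langle{\bf S}_f\rangle={\bf v}/2$, where $|{\bf v}|\le1$, we have for $h>0$

$$\langle H_k+2h\,{\bf S}_f\cdot{\bf N}_k\rangle\ge E^{(k)}(h|{\bf v}|)\ge E^{(k)}(h).$$

The last step holds because $E^{(k)}$ is even and concave. Combining these bounds with Eq. (4.7) gives

$$\omega({\bf S}_f\cdot{\bf s}_0)\ge-\frac{E^{(k)}(0)-E^{(k)}(h)}{2hk^d}-\frac C{hk}-\frac{C_{k,h}}n-C_{n,k,h}\sqrt K.$$

Choose $h$ small, then $k$ large, then $n$ large, and finally $K$ small. By Eq. (2.9), the right side is then at least $-m/2-\delta'$.

To show $m<\frac12$, distribute the staggered field equally over the bonds and diagonalize each bond. This gives

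$$e(h)\ge-\tfrac d2-\tfrac12\sqrt{d^2+h^2}.$$

Next, a product of dimer states $\cos\vartheta\,|{\uparrow\downarrow}\rangle-\sin\vartheta\,|{\downarrow\uparrow}\rangle$, equal to the Néel state at $\vartheta=0$, has energy $-\frac d2-\frac14\sin2\vartheta+O(\vartheta^2)$ per site. So $e(0)<-d/2$. By concavity,

$$mh\le e(0)-e(h)\le\big[e(0)+\tfrac d2\big]+\tfrac12\sqrt{d^2+h^2}.$$

The right side is smaller than $h/2$ for large $h$. ∎

### C. Electron doping

Take the state $\phi$ of Lemma 3, and let the $f$ spin point down. If the impurity is attached to a site $y$, the coupling in $\mathcal H_{+1}$ has the expectation value

$$-\frac K2\,{\rm Prob}_\phi\big(X\ne y\text{ and the spin at }y\text{ is up}\big).$$

Averaged over $y\in Q$, this probability is at least $1-3\eta-|Q|^{-1}$. Translate a site that attains the average to the origin. Then

$$E_{+1}(V)\le E_{tJ}+\xi-\frac K2\big(1-3\eta-|Q|^{-1}\big). \tag{4.8}$$

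The term $|Q|^{-1}$ includes the whole effect of the bare repulsion, which is thus of relative order at most $R^{-d}$.

The ratio $K/J=V^2/(2t^2)$ does not depend on $U$. Since $d\ge2$, Lemma 3 gives $\xi/K\to0$ as $U\to\infty$. For large $U$ we therefore have

$$E_{tJ}-E_{+1}(V)\ge\frac K2(1-4\eta).$$

If $V^2\le2\kappa_0t^2$, Lemma 4 applies, and

$$B_{\rm e}=\big[E_{tJ}-E_{+1}(V)\big]-\big[E_J-E_0(V)\big]\ge\frac K2\Big(\frac12-m-4\eta-2\delta'\Big).$$

Choosing $4\eta+2\delta'\le\delta$ gives the lower bound in Eq. (2.11). The upper bound follows from $E_{+1}(V)\ge E_{tJ}-K$ and $E_0(V)\le E_J-K/4$. This proves part (b).

## V. Summary

We have determined how the impurity of Ref. [1] interacts with a single carrier at strong coupling in two or more dimensions.

A doubly occupied site feels a repulsive potential at the impurity, as Schork and Fulde found. At weak hybridization an added electron is nevertheless bound. It is spread over a volume of order $R^d$ and hardly feels the potential. At the same time it raises the host moment next to the impurity from $m$ to nearly $\frac12$. The resulting gain is of order $V^2/U$, the order of the Kondo exchange itself.

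For holes, the attractive potential leads to binding at every hybridization. The binding energy tends to the one-particle value $b_0$ as $U\to\infty$. In three or more dimensions a weak impurity cannot bind a free particle. It still binds the hole, with an energy of order $t(t/U)^{d/(d+2)}$.

The results have the following limits:

- The thermodynamic limit is controlled for the strong-coupling Hamiltonian (2.2). For the Hubbard host itself we need $L^d\ll U/t$.
- For electrons we prove binding in the sense of Eq. (2.3), and only for $V\le v_0t$. We do not claim that the coefficient $\frac12-m$ is optimal.
- The theorem concerns small $J/t$. Ferromagnetic regions are seen numerically below $J/t\simeq0.02$–$0.03$ [11], so no quantitative statement about the cuprates is implied.

## Appendix A: Alignment of the spins near the carrier

We prove Lemma 2 by combining Nagaoka's plaquette move [9] with a path argument of the kind used to compare Markov chains [17].

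For a bond let $g(x,y)=\|\psi(x)-\pi_{xy}\psi(y)\|$. For a plaquette $p$ let $g_p$ be the sum of $g$ over its four edges. For three distinct sites set

$$A(x;y,z)=\|(1-\pi_{yz})\psi(x)\|,$$

and regard $y$ and $z$ as two marks.

A *move* takes the carrier from $x$ to a neighbor $x'$. A mark on $x'$, if there is one, goes to $x$. The new marks satisfy $\pi_{y'z'}=\pi_{xx'}\pi_{yz}\pi_{xx'}$. A move therefore changes $A$ by at most $2g(x,x')$.

Suppose first that $x,y,z$ lie on one plaquette $p$. Taking the carrier once around $p$ gives $\|(1-\mathcal C)\psi(x)\|\le g_p$, where $\mathcal C$ permutes the other three spins cyclically. On their spin-$\frac32$ subspace, $\mathcal C=\pi_{yz}=1$. On its complement, $\mathcal C$ has the eigenvalues $e^{\pm2\pi i/3}$. Hence

$$A(x;y,z)\le\tfrac2{\sqrt3}\,g_p. \tag{A1}$$

In general let $y=x+r$ and $z=x+r'$. Fix a lattice path of length at most $Ca$ through $0$, $r$ and $r'$, and translate it by $x$. Let $\mathcal P_x$ be the set of plaquettes that have an edge on this path. It has at most $Ca$ elements. Since $d\ge2$, any two of them are joined by a chain in $\mathcal P_x$, without repetitions, in which successive plaquettes share an edge.

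On one plaquette, the twelve positions of the carrier and one mark form a single cycle under moves. At most twelve moves therefore bring both of them onto any prescribed edge.

Move the carrier along a chain until it first reaches a plaquette that contains a mark. If the other mark is not on that plaquette, carry the first mark along a second chain, up to the first plaquette that contains the other one. Then Eq. (A1) applies. Each plaquette has been used for a bounded number of moves, so

$$A(x;x+r,x+r')\le C\sum_{p\in\mathcal P_x}g_p.$$

Square this inequality, apply the Schwarz inequality, and sum over $x$. The sets $\mathcal P_x$ are translates of one set, and $\sum_pg_p^2\le C\mathcal T(\psi)$. This gives Eq. (3.4). ∎

## Appendix B: Elimination of the double occupancies

Put $T'=T+|\epsilon_f|(1-n_f)$, and let $P_j$ project onto $D=D_q+j$. Then

$$H':=H-\epsilon_f-UD_q=U\sum_jjP_j+T'.$$

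The operator $T'$ changes $j$ by at most one, and $\|T'\|\le CL^d$.

For $j\le2$, only a bounded number of orbitals are empty or doubly occupied. A configuration then admits a bounded number of hops that conserve or lower $j$, and at most $CL^d$ hops that raise it. The Schur test gives, for $j=0,1$,

$$\|P_jT'P_j\|\le C,\qquad\|P_{j+1}T'P_j\|\le CL^{d/2}.$$

Let $E$ be the lowest eigenvalue of $H'$. Trial states in the range of $P_0$ show that $E\le C$. If $L^d\le cU$ with $c$ small, then $H'-E\ge U/2$ on the range of $\bar P=1-P_0$. By the Schur complement formula, $E$ is the lowest eigenvalue of

$$P_0T'P_0-P_0T'P_1\,\big[\bar P(H'-E)\bar P\big]^{-1}P_1T'P_0. \tag{B1}$$

In particular $|E|\le C$. A second Schur complement, which eliminates $j\ge2$, gives on the range of $P_1$

$$P_1\big[\bar P(H'-E)\bar P\big]^{-1}P_1=\big[U+O(1)+O(L^d/U)\big]^{-1}=U^{-1}+O(U^{-2}).$$

The operator (B1) therefore differs from $\mathcal H_q$ by at most $CL^d/U^2$ in norm. Applying this to the four energies in Eq. (2.3) proves part (c). ∎
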